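# Adiabatic transport of persistent currents between concentric traps for any number of interacting atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Spatial adiabatic passage between concentric rings is extended from one atom to $N$ repulsively interacting bosons with any winding number $\ell$. For the two-dimensional many-body Schrödinger equation, we prove that the current is transported whenever the radial energy gap exceeds an explicit threshold proportional to $\ell^2$. The fraction of atoms lost from the current-carrying state is then $O(T^{-2}+N^{-1})$, with no restriction linking the duration $T$ to $N$. In the two-state model the condition reduces to a minimum tunnelling rate, independent of the interaction strength. A dynamical instability at weaker tunnelling shows that this rate is asymptotically sharp for thin rings and large $\ell$. We also show that the upper-branch and dark-state protocols proposed for single atoms become unstable under explicit conditions, and give a stable three-ring alternative.

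## 1. Introduction

Ring traps support quantized persistent currents and are basic components of atomtronic circuits [1]. Building larger circuits requires a way to move a current from one ring to another without changing its winding number.

Spatial adiabatic passage (SAP) [2], now demonstrated with optical tweezers [3], is a natural candidate. Polo, Benseny, Busch, Ahufinger and Mompart [4] applied it to a single atom in concentric traps, using analogues of rapid adiabatic passage (RAP) and stimulated Raman adiabatic passage (STIRAP). Their three-ring simulations gave fidelities above 99% for $\ell=0$ and above 97% for $\ell=1$.

A persistent current, however, consists of many interacting atoms. Collisions can send two atoms of winding number $\ell$ to $\ell+q$ and $\ell-q$, even in a perfectly symmetric trap. This channel is absent from the few-well treatments of SAP for condensates [5]. It is known to destabilize stationary states of coupled rings [6], and concentric rings also support rotational fluxons [7]. Related instabilities at negative effective mass occur in spin–orbit-coupled gases [8]. Recent work on double rings concerns the exchange of circulation between two populated rings [9], whereas here the whole cloud is moved.

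Adiabatic theorems are available for nonlinear Schrödinger equations [10]. They do not directly control the many-body dynamics, because the usual error bound for the mean-field approximation grows exponentially with time [11].

In this work, we obtain an explicit condition for transporting an interacting current, and an error bound uniform in $N$ and $T$. The condition is a geometric inequality between the radial gap, the winding number and the radii (Lemma 1). It guarantees transport in the two-dimensional (2D) many-body problem (Theorem 1). Theorem 2 shows that a threshold of this size is needed for stability. It also shows that the radial states followed in [4], which are excited states, can be unstable for every nonzero repulsion.

Section 2 describes the system. Section 3 treats two rings and contains the main proofs, Section 4 treats three rings, and Section 5 concludes.

## 2. Physical system

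We set $\hbar$ and the atomic mass to one. The bosons move in an annulus $r_i<r<r_o$, whose hard walls enclose all the rings. With $s=t/T\in[0,1]$, the Hamiltonian is

$$
H(s)=\sum_{j=1}^N\Big(-\tfrac12\nabla_j^2+V(r_j,s)\Big)+\frac1N\sum_{j<k}w(\mathbf x_j-\mathbf x_k).
\tag{1}
$$

The trap $V$ is twice continuously differentiable in $s$ as a bounded function of $r$. Primes denote $s$-derivatives. The interaction $w$ is continuous, radial and integrable, with nonnegative Fourier transform; a repulsive Gaussian is an example. We write $g=\int|w|$. The total angular momentum $L=\sum_jL_{z,j}$ is conserved.

The state to be followed is $\psi=u(r,s)e^{i\ell\phi}$, where the normalized function $u$ minimizes the mean-field energy

$$
\langle\psi|-\tfrac12\nabla^2+V|\psi\rangle+\tfrac12\int\rho\,(w*\rho),\qquad \rho=u^2 .
$$

Call the minimum $e(s)$. The mean-field Hamiltonian is $h=-\frac12\nabla^2+V+w*\rho$. Its restriction to winding number $m$ is

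$$
h_m=h_0+m^2B,\qquad B=\frac1{2r^2},
\tag{2}
$$

with lowest eigenvalue $E(m)$. The minimizer exists by compactness and can be chosen positive, so $h_\ell u=\mu u$ with $\mu=E(\ell)$. The **radial gap** $\gamma(s)>0$ is the distance from $\mu$ to the next eigenvalue of $h_\ell$. We also define

$$
B_{i,o}=\frac1{2r_{i,o}^2},\qquad \kappa=B_i-B_o,\qquad \bar B=\frac{B_i+B_o}2,\qquad \beta=\langle u|B|u\rangle .
$$

The minimizer is unique. Indeed, any other normalized radial function $f$ has excess energy $\langle f|h_\ell-\mu|f\rangle+\frac12\int(|f|^2-\rho)\,w*(|f|^2-\rho)$, and both terms are nonnegative.

Differentiating the eigenvalue equation gives

$$
(h_\ell-\mu)u'+2u\,w*(uu')=(\mu'-V')u .
$$

The operator on the left is at least $\gamma$ on functions orthogonal to $u$. The implicit function theorem therefore makes $u$ twice differentiable in $s$, with $u,u',u''$ bounded in $H^1$. Radial $H^1$ functions on an annulus are bounded, and $\|w*f\|_\infty\le g\|f\|_\infty$. Hence

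$$
\|\psi\|_\infty+\|\psi'\|_\infty+\|\psi''\|_2+\|w*\rho'\|_\infty\le C,\qquad\langle\psi|\psi'\rangle=0 .
\tag{3}
$$

Given a lower bound on $\gamma$, this constant depends on $w$ only through $g$.

Finally, let $Q=1-|\psi\rangle\langle\psi|$ and $\mathcal N=\sum_jQ_j$. Our measure of error is $\langle\mathcal N\rangle/N$, the fraction of atoms outside the followed state. For one atom it is the infidelity.

## 3. Adiabatic passage between two concentric potentials

### 3.1 Two-state model

We keep one radial state per ring, as in [4], but retain all azimuthal modes. In the few-state models, $r_i$ and $r_o$ denote the radii of the innermost and outermost rings, and $B=\mathrm{diag}(B_i,B_o)$. With tunnelling rate $J>0$, bias $\Delta$ and inner-ring population $p$,

$$
h_m=\begin{pmatrix}m^2B_i+g_ip&-J/2\\-J/2&m^2B_o+\Delta+g_o(1-p)\end{pmatrix}.
\tag{4}
$$

Here $g_j\ge0$ is the mean-field energy of the whole cloud in ring $j$. In the corresponding $N$-body model, atoms in ring $j$ interact through a kernel with nonnegative Fourier coefficients and mean value $g_j$.

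Writing $D=\Delta-\kappa\ell^2+g_o(1-p)-g_ip$, the lower branch satisfies

$$
\gamma=\sqrt{J^2+D^2},\qquad p=\frac12\Big(1+\frac D\gamma\Big),\qquad\beta=\bar B+\frac{\kappa D}{2\gamma}.
\tag{5}
$$

At equal winding number, the inner ring rotates faster than the outer one. A colliding pair can therefore lower its energy by placing one atom in the outer ring with $\ell+q$ and the other in the inner ring with $\ell-q$. Tunnelling opposes this separation. We will locate the balance between the two rates

$$
J_+=\ell^2\kappa^2\sqrt{2(r_i^4+r_o^4)},\qquad J_-=\frac{\ell^2\kappa^2}{\bar B}-\bar B .
\tag{6}
$$

### 3.2 Stability criterion

We seek a rotating frame in which $\psi$ is the ground state of $h$, an idea familiar from the theory of giant vortices [12]. The following lemma holds in the 2D problem and in the few-state models.

**Lemma 1.** *Suppose that*

$$
\gamma>\gamma_c:=\frac{\ell^2\kappa^2\beta}{B_iB_o}=\ell^2\Big(\frac{r_o}{r_i}-\frac{r_i}{r_o}\Big)^2\Big\langle\frac1{2r^2}\Big\rangle .
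\tag{7}
$$

*Then, with $\Omega=2\ell\beta$ and $c=\min\{\gamma,(1-\gamma_c/\gamma)B_o\}$,*

$$
h-\mu-\Omega(L_z-\ell)\ge c\,Q .
\tag{8}
$$

*Proof.* For $m=\ell$ this follows from the definition of $\gamma$. Let $m=\ell+q$ with $q\ne0$, and let $f$ be a normalized radial function. Put $x^2=1-|\langle u|f\rangle|^2$, with $x\ge0$, and $\beta_f=\langle f|B|f\rangle$. By (2),

$$
\langle f|h_m-\mu-\Omega q|f\rangle\ge\gamma x^2+q^2\beta_f+2\ell q(\beta_f-\beta).
\tag{9}
$$

The operator $\Pi=(B-B_o)/\kappa$ lies between 0 and 1. Let $p$ and $p_f$ be its expectation values in $u$ and $f$, and let bars denote their complements to one. Inserting $1=\Pi+(1-\Pi)$ and using the Cauchy–Schwarz inequality gives $|\langle u|f\rangle|\le\sqrt{pp_f}+\sqrt{\bar p\bar p_f}$. Equivalently,

$$
\big|\sqrt{p_f\bar p}-\sqrt{p\bar p_f}\big|\le x .
$$

A second application gives

$$
\big(\sqrt{p_f\bar p}+\sqrt{p\bar p_f}\big)^2\le(p_fB_i+\bar p_fB_o)\Big(\frac{\bar p}{B_i}+\frac p{B_o}\Big)=\frac{\beta_f\,\beta}{B_iB_o}.
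$$

Since $\beta_f-\beta=\kappa(p_f\bar p-p\bar p_f)$, these two bounds imply $|\ell(\beta_f-\beta)|\le x\sqrt{\gamma_c\beta_f}$. The right side of (9) is thus at least

$$
\gamma x^2-2|q|x\sqrt{\gamma_c\beta_f}+q^2\beta_f\ge(1-\gamma_c/\gamma)\,q^2\beta_f\ge(1-\gamma_c/\gamma)B_o .\qquad\square
$$

### 3.3 RAP-like protocol

The atoms start in the inner ring, with the outer ring at higher energy, and the bias is then slowly reversed. This follows the lower branch, opposite to the choice made in [4].

**Theorem 1.** *Assume (7) for all $s\in[0,1]$. For any initial state of finite energy, pure or mixed, set*

$$
\varepsilon_0=\big|\langle H(0)\rangle/N-e(0)\big|+\big|\langle L\rangle/N-\ell\big| .
$$

*Then, for all $N\ge1$, $T>0$ and $0\le t\le T$,*

$$
\frac{\langle\mathcal N\rangle}N\le C\Big(\varepsilon_0+\frac1{T^2}+\frac{w(0)}N\Big).
\tag{10}
$$

*The constant depends only on $r_i$, $r_o$, $\ell$, $g$, the bounds on $V,V',V''$, and $\min_sc$.*

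For the pure condensate $\psi^{\otimes N}$, one has $\varepsilon_0\le w(0)/2N$. Other initial states, including thermal or azimuthally asymmetric ones, enter only through $\varepsilon_0$.

The proof combines the completion of squares used for mean-field Bose gases [13], the counting of excited atoms [11], and Kato's adiabatic generator [14].

*Proof. Step 1: a positive excess energy.* Write $w=v*v$, where the Fourier transform of $v$ is the square root of that of $w$. Then $\|v\|_2^2=w(0)$ and $\|v*f\|_2^2\le g\|f\|_2^2$. With $v_z(\mathbf x)=v(\mathbf x-z)$ for $z\in\mathbb R^2$, define

$$
\Phi(z)=\sum_jv_z(\mathbf x_j)-N(v*\rho)(z),\qquad K=H-Ne+\tfrac12w(0)-\Omega(L-N\ell).
$$

Expanding $\int\Phi^2dz$ and using (8), we find

$$
K=\sum_j\big[h-\mu-\Omega(L_z-\ell)\big]_j+\frac1{2N}\int\Phi^2dz\ \ge\ c\,\mathcal N+\frac1{2N}\int\Phi^2dz .
\tag{11}
$$

For a one-body operator $O$, write $\widetilde O=O-\langle\psi|O|\psi\rangle$. Since $[H,K]=0$ and $e'=\langle\psi|V'|\psi\rangle$,

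$$
\frac{d\langle K\rangle}{dt}=\frac{\langle K'\rangle}T,\qquad K'=\sum_j\widetilde{V'}_j-\Omega'(L-N\ell).
\tag{12}
$$

The sum in (12) is linear in the excitation amplitudes, so it must be cancelled before we can estimate.

*Step 2: cancelling the linear term.* Let

$$
G=\sum_ji\big(|\psi'\rangle\langle\psi|-|\psi\rangle\langle\psi'|\big)_j,\qquad U=V'+w*\rho' .
$$

Differentiating $h\psi=\mu\psi$ gives $(h-\mu)\psi'=-\widetilde U\psi$. Therefore

$$
i\Big[\sum_jh_j,G\Big]=\sum_j\big(|\widetilde U\psi\rangle\langle\psi|+\text{h.c.}\big)_j=\sum_j\big(\widetilde U-Q\widetilde UQ\big)_j .
\tag{13}
$$

For the interaction term, let $a(f)$ annihilate an atom in the state $f$, and put $a_0=a(\psi)$ and $a_1=a(\psi')$. Then

$$
i[\Phi,G]=a^\dagger(v_z\psi)a_1-a^\dagger(v_z\psi')a_0+\text{h.c.}
$$

Split $v_z\psi$ and $v_z\psi'$ into their components along and orthogonal to $\psi$, and use $a_0^\dagger a_0=N-\mathcal N$. This gives $i[\Phi,G]=-N(v*\rho')+Y$, where

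$$
Y=\tfrac12(v*\rho')\,\mathcal N+(v*\rho)\,a_0^\dagger a_1+a^\dagger(Qv_z\psi)\,a_1-a^\dagger(Qv_z\psi')\,a_0+\text{h.c.}
\tag{14}
$$

The scalar part $-N(v*\rho')$ contributes $-\sum_j(\widetilde{w*\rho'})_j$ to $i[H,G]$. Combining this with (12) and (13) yields

$$
K'-i[H,G]=\sum_j(Q\widetilde UQ)_j-\frac1{2N}\int(\Phi Y+Y\Phi)\,dz-\Omega'(L-N\ell).
\tag{15}
$$

*Step 3: the remainder.* We claim that

$$
\int Y^2dz\le CN\big(\mathcal N+w(0)\big).
\tag{16}
$$

It suffices to bound $\int(X^\dagger X+XX^\dagger)\,dz$ in this way for each of the four terms $X$ displayed in (14).

For the first two terms, use $\mathcal N^2\le N\mathcal N$, $a_1^\dagger a_1\le C\mathcal N$ and $a_1a_1^\dagger\le C(\mathcal N+1)$, together with $\|v*\rho'\|_2\le C$ and $\|v*\rho\|_2^2\le\min\{C,w(0)\}$.

The last two terms have the form $X=a^\dagger(f_z)a_k$, with $f_z=Qv_zf$ and $f=\psi$ or $\psi'$. For any one-body state $\chi$,

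$$
\int|\langle f_z|\chi\rangle|^2dz\le g\|f\|_\infty^2\|Q\chi\|^2,\qquad\int\|f_z\|^2dz\le w(0)\|f\|^2 .
$$

The first inequality implies $\int a^\dagger(f_z)a(f_z)\,dz\le C\mathcal N$. Moreover,

$$
X^\dagger X=a_k^\dagger\big(a^\dagger(f_z)a(f_z)+\|f_z\|^2\big)a_k,\qquad XX^\dagger\le CN\,a^\dagger(f_z)a(f_z).
$$

Integrating over $z$ proves (16).

*Step 4: integration in time.* The quantity

$$
S=w(0)+|\langle L\rangle-N\ell|+N/T^2
$$

is constant in time. Using $\pm(\Phi Y+Y\Phi)\le\Phi^2+Y^2$, we obtain from (3), (11), (15) and (16)

$$
\big|\langle K'-i[H,G]\rangle\big|\le C(\langle K\rangle+S).
$$

Both $G$ and $G'=i\,a^\dagger(Q\psi'')a_0+\text{h.c.}$ move one atom into or out of $\psi$. Hence $|\langle G\rangle|+|\langle G'\rangle|\le C\sqrt{N\langle\mathcal N\rangle}$, and so

$$
\frac{|\langle G\rangle|+|\langle G'\rangle|}T\le\tfrac12\langle K\rangle+C_1S
$$

for a suitable constant $C_1$. Define

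$$
F=\langle K\rangle-\langle G\rangle/T+(C_1+1)S\ \ge\ \tfrac12\langle K\rangle+S .
$$

Then

$$
\frac{dF}{dt}=\frac{\langle K'-i[H,G]\rangle}T-\frac{\langle G'\rangle}{T^2}\le\frac CT\,F .
$$

The growth rate is of order $1/T$, so $F(t)\le e^CF(0)$ for the whole ramp. Finally, $F(0)\le C(N\varepsilon_0+w(0)+N/T^2)$ and $c\langle\mathcal N\rangle\le2F$. $\square$

The proof uses (7) only through (8). It applies unchanged to the few-state models with fixed radii: $V$ then includes the tunnelling matrix, and $z$ runs over the rings.

Two limiting cases deserve mention.

- **Short range.** The constant does not depend directly on the range of $w$. As long as (8) holds uniformly, the interaction may approach the contact potential $g\delta(\mathbf x)$ as $N$ grows, provided $w(0)=o(N)$.
- **A single atom.** For $w=0$ and a state of winding number $\ell$, the dynamics stays in that sector. Condition (7) is then unnecessary, and (10) gives the usual infidelity $O(T^{-2})$.

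**Application to the two-state model.** By (5) and the Cauchy–Schwarz inequality,

$$
\frac{J\beta}{\gamma}=\frac J\gamma\Big(\bar B+\frac\kappa2\frac D\gamma\Big)\le\sqrt{\bar B^2+\kappa^2/4}.
$$

Since $\sqrt{\bar B^2+\kappa^2/4}\,/(B_iB_o)=\sqrt{2(r_i^4+r_o^4)}$, condition (7) holds **for every bias and every repulsion whenever $J>J_+$**. For example, $r_i=3.5$ and $r_o=5.5$ give $J_+\approx0.027\,\ell^2$.

Now sweep $\Delta$ from $\Delta_0$ to $-\Delta_0$, with $\Delta_0>\max\{g_i+\kappa\ell^2,g_o\}$. Equation (5) gives a final inner population $p\le J^2/[4(\Delta_0-g_o)^2]$. The fraction of atoms that do not end in the outer ring with winding number $\ell$ is therefore at most

$$
\frac{J^2}{2(\Delta_0-g_o)^2}+2C\Big(\varepsilon_0+\frac1{T^2}+\frac{w(0)}N\Big).
\tag{17}
$$

**Application to the 2D problem.** Take two truncated harmonic rings of frequency $\omega_r$ and separation $d$, centred in an annulus of mean radius $R$:

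$$
V=\tfrac12\omega_r^2\big(|r-R|-d/2\big)^2+\Delta(s)\,\mathbf 1_{r>R}.
$$

Fix $\omega_r$, $d$, the width $r_o-r_i$, a smooth sweep from $\Delta_0$ to $-\Delta_0$, and any $M>0$. *For all sufficiently large $R$, condition (7) holds for every $\ell$ with $\kappa\ell^2\le M$ and every interaction with $g\le MR$.*

To see this, pass to the function $\sqrt r\,u$. Comparison with a fixed trial function bounds its $H^1$ norm by $CR^{0}$ once it is normalized on the radial interval, so $\|w*\rho\|_\infty\le Cg/R\le CM$. Up to a constant, $h_\ell$ is therefore a Dirichlet operator on a fixed interval with a uniformly bounded potential.

Its eigenvalues are simple and continuous under weak-* convergence of the potential. By compactness, $\gamma\ge\gamma_0>0$ uniformly in $R$. On the other hand, $\gamma_c\le M(r_o^2/r_i^2-1)\to0$.

Comparison with a trial function supported on the favoured side also bounds the population of the other side by $C/\Delta_0$ at both ends of the ramp, with $C$ independent of $\Delta_0$. Winding numbers up to order $R^{3/2}$ can thus be transported with any prescribed accuracy.

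### 3.4 Unstable protocols

We now take contact interactions, with $g>0$ or all $g_j>0$, and positive tunnelling rates. Consider any continuous path of stationary mean-field states $u\,e^{i\ell\phi}$ with $u$ real and chemical potential $\mu$. The function $u$ may have nodes, in which case $\mu>E(\ell)$.

Put $\Gamma=g u^2$, or $\Gamma=\mathrm{diag}(g_ju_j^2)$ in the few-state models. The Bogoliubov frequencies for the pair $\ell\pm q$ are the values of $\omega$ at which

$$
M_q(\omega)=\begin{pmatrix}h_{\ell+q}-\mu+\Gamma-\omega&-\Gamma\\-\Gamma&h_{\ell-q}-\mu+\Gamma+\omega\end{pmatrix}
$$

has a kernel. A nonreal frequency means dynamical instability.

For real $\omega$, let $\lambda(\omega,s)$ be the lowest eigenvalue of $M_q$, and set $\Lambda_q(s)=\max_\omega\lambda(\omega,s)$. The next lemma describes a collision of modes of opposite Krein signature [15], in a form that needs no expansion in $g$.

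**Lemma 2.** *If $\Lambda_q\ge0$ at one point of the path and $\Lambda_q<0$ at another, the state is dynamically unstable on an interval of $s$.*

*Proof.* All couplings in $M_q$ are nonpositive, and they connect all its components. By the Perron–Frobenius theorem, $\lambda$ is simple, and hence analytic in $\omega$ near the real axis [16]. It tends to $-\infty$ as $\omega\to\pm\infty$, locally uniformly in $s$, so $\Lambda_q$ is continuous.

Choose a boundary point $s_0$ of the set $\{\Lambda_q<0\}$. The nonconstant analytic function $\lambda(\cdot,s_0)$ vanishes at its real maximizer. By Hurwitz's theorem, $\lambda(\cdot,s)$ has a nearby zero for all $s$ close to $s_0$. Where $\Lambda_q(s)<0$, this zero cannot be real. $\square$

The terms containing $\Gamma$ form a nonnegative operator. Dropping them gives the first bound below. Testing with $(f_+,f_-)/\sqrt2$, for normalized $f_\pm$, gives the second:

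$$
\Lambda_q\ge\tfrac12\big[E(\ell+q)+E(\ell-q)\big]-\mu,
\tag{18}
$$

$$
\Lambda_q\le\tfrac12\sum_\pm\langle f_\pm|h_{\ell\pm q}-\mu|f_\pm\rangle+\tfrac12\langle f_+-f_-|\Gamma|f_+-f_-\rangle .
\tag{19}
$$

**Theorem 2.** *The path contains a dynamically unstable interval in each of the following cases.*

*(a) In the two-state model, the lower branch is followed, (7) holds initially, and $J+\bar g<J_-$ when $p=1/2$. Here $\bar g=(g_i+g_o)/2$.*

*(b) In the 2D or few-state models, the radial excitation energy $\xi=\mu-E(\ell)$ satisfies $\xi\le q^2B_o$ at one time and $\xi>q^2B_i$ at another, for some integer $q\ge\max\{1,2|\ell|\}$. The repulsion may have any positive strength.*

*Proof.* (a) Initially, (8) and (18) give $\Lambda_1>0$. At $p=1/2$ we have $u=(1,1)/\sqrt2$ and $h_\ell-\mu=J|u_\perp\rangle\langle u_\perp|$, with $u_\perp=(1,-1)/\sqrt2$. Inserting $f_\pm=u\cos\theta\mp u_\perp\sin\theta$ in (19) gives

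$$
\Lambda_1\le\bar B+(J+\bar g)\sin^2\theta-\ell\kappa\sin2\theta .
$$

The minimum over $\theta$ is

$$
\bar B+\tfrac12(J+\bar g)-\sqrt{\tfrac14(J+\bar g)^2+\ell^2\kappa^2},
$$

which is negative exactly when $J+\bar g<J_-$. Lemma 2 applies.

(b) Both numbers $q^2\pm2\ell q$ are nonnegative, so (2) and (18) give $\Lambda_q\ge q^2B_o-\xi$. Taking $f_+=f_-$ to be the ground state of $h_\ell$ in (19) gives $\Lambda_q\le q^2B_i-\xi$. Lemma 2 applies again. $\square$

Part (a) shows that no stability threshold valid for all repulsions can lie below $J_-$. For rings of separation $d$ and mean radius $R$, with $d\ll R\ll|\ell|d$, the two rates in (6) agree:

$$
J_\pm=\frac{2\ell^2d^2}{R^4}\Big[1+O\Big(\frac{d^2}{R^2}\Big)+O\Big(\frac{R^2}{\ell^2d^2}\Big)\Big].
\tag{20}
$$

Part (b) applies to RAP along the upper branch, the branch used in [4]. There $\xi=\sqrt{J^2+D^2}$. Choose an admissible $q$ with $q^2B_o\ge J$ at the crossing $D=0$. If the initial detuning satisfies $|D|>q^2B_i$, the passage meets an instability, even for $\ell=0$.

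## 4. Adiabatic passage between three concentric potentials

### 4.1 Three-state model

With a middle ring, the mean-field Hamiltonian in the sector $\ell$ becomes

$$
h_\ell=\begin{pmatrix}\epsilon_i&-J_{im}/2&0\\-J_{im}/2&\epsilon_m&-J_{mo}/2\\0&-J_{mo}/2&\epsilon_o\end{pmatrix}.
$$

The diagonal entries include the biases, the centrifugal energies and the mean field. We write $J_0=(J_{im}^2+J_{mo}^2)^{1/2}$.

### 4.2 STIRAP-like protocol and a stable alternative

Consider ideal resonant STIRAP, in which the biases compensate all shifts so that $\epsilon_i=\epsilon_m=\epsilon_o$. The dark state $u\propto(J_{mo},0,-J_{im})$ is then an exact stationary state, with $\xi=J_0/2$.

Let $q=\max\{1,2|\ell|\}$. If the couplings start below $J_0=q^2/r_o^2$ and later reach

$$
J_0>q^2/r_i^2,
\tag{21}
$$

Theorem 2(b) gives an unstable interval for every repulsion. The radii may move during the passage, in which case they are evaluated at the respective times. Compensating the mean-field shifts is therefore not enough to make STIRAP stable in rings.

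The main benefit of STIRAP, a nearly empty middle ring, can be kept on the lowest branch. Hold the middle level above the other two, $\epsilon_m-\min\{\epsilon_i,\epsilon_o\}\ge D_m>0$, and reverse the bias between the inner and outer rings. Since $\mu\le\min\{\epsilon_i,\epsilon_o\}$, the middle row of the eigenvalue equation gives

$$
u_m^2\le\frac{J_0^2}{4D_m^2}.
$$

To bound the gap, let $W$ be the difference between the highest and lowest eigenvalues of $h_\ell$. The corner entry of $(h_\ell-E)^{-1}$ equals $J_{im}J_{mo}/[4\det(h_\ell-E)]$. Its residue at $E=\mu$ gives $u_iu_o=J_{im}J_{mo}/(4\gamma W)$.

Since $u_iu_o\le1/2$, we obtain $\gamma\ge J_{im}J_{mo}/(2W)$. Also $\gamma_c\le2\ell^2\kappa^2r_o^2$. Theorem 1 therefore applies whenever

$$
J_{im}J_{mo}>4\ell^2\kappa^2r_o^2\,W
\tag{22}
$$

throughout the ramp. For $\ell=0$, any positive couplings suffice.

## 5. Conclusions

Adiabatic transport between concentric rings extends from a single atom to an interacting persistent current, provided that the lowest radial branch is followed and its gap satisfies (7). In the 2D many-body problem, the loss is then $O(T^{-2}+N^{-1})$ and is stable against errors in the initial state. For two rings, a tunnelling rate above $J_+$ suffices at every repulsion, and (20) shows that this rate is asymptotically sharp. Upper-branch RAP and STIRAP encounter azimuthal instabilities under the conditions of Theorem 2.

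These results have limits. The many-body theorem assumes mean-field scaling, hard walls and exact cylindrical symmetry of the trap. Its constant has not been optimized and may be large. Sharpness is established only in the two-state model, and Theorem 2 concerns the Bogoliubov spectrum, so it does not exclude a passage fast enough to outrun the instability. We have not determined whether strong repulsion restores transport below $J_-$.
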